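\documentclass[11pt,letterpaper]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=red}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\view}{\mathrm{view}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SWP}{\mathrm{SWP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\QP}{\mathsf{QP}}
\def\+#1{\mathcal{#1}}

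\title{Almost Tight Approximability of the Smallest Witness Problem\\ for Self-Join-Free Conjunctive Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the smallest witness problem (SWP) for a fixed conjunctive query $Q$, we are given a database $D$ with $N$ tuples, and we look for a smallest $D'\subseteq D$ such that $Q(D')=Q(D)$.
For queries without self-joins, a constant ratio is achievable exactly when $Q$ has the head-domination property, unless $\mathsf{P}=\NP$ [Hu and Sintos, ICDT'24].
For the remaining queries, the known general bounds are a logarithmic hardness and a polynomial approximation ratio. Hu and Sintos left it open to close this gap.

In this paper, we assign to every self-join-free conjunctive query a \emph{depth} $h\in\{0,1,2,\ldots\}\cup\{\infty\}$, and we show that it governs the approximability of SWP.
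\begin{itemize}
\item $O(\log^h N)$-approximation for every query of finite depth $h$, in deterministic polynomial time.
\item $\log^{h-\eps}N$-approximation hardness for every query of finite depth $h\ge1$, unless $\NP$ has quasi-polynomial-time algorithms. Under the Exponential Time Hypothesis, the hardness matches our algorithm up to a factor $(\log\log N)^{O(h)}$.
\item $2^{\log^{1-\eps}N}$-approximation hardness for every query of infinite depth, unless $\NP$ has quasi-polynomial-time algorithms.
\end{itemize}
This identifies the queries that admit a polylogarithmic ratio, and it determines the optimal exponent for each of them. Every nonnegative integer occurs as such an exponent.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The result of a database query often depends on only a small part of the data. A sub-database that reproduces the result is called a \emph{witness}. Small witnesses are used to explain and debug queries, and to ship query results compactly. Finding one is also a network design problem: for a query that asks for the endpoints of paths, a witness is a subgraph of a layered graph that keeps all connected source-sink pairs connected.

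In this paper, we study the \emph{smallest witness problem} $\SWP(Q)$. A conjunctive query $Q$ without self-joins is fixed. Given a database $D$ with $N$ tuples, the task is to find $D'\subseteq D$ of minimum size with $Q(D')=Q(D)$.

Hu and Sintos~\cite{HS24} characterized the queries for which the problem is solvable in polynomial time. They also showed that queries with the \emph{head-domination} property admit a constant ratio, and that all other queries are $\NP$-hard to approximate within a logarithmic factor. For queries without head-domination, they obtained a polynomial ratio in general and an $O(\log N)$ ratio when there is a single existential variable. They proved a much stronger hardness for \emph{line queries} such as
\[
Q_{\mathrm{line}}(x,x')\leftarrow R_1(x,y),\ R_2(y,y'),\ R_3(y',x').
\]
They posed the problem of closing the gap between the upper and the lower bounds for queries without head-domination.

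We show that there is an infinite hierarchy inside this gap. Call a variable \emph{outside} an atom $T$ if it can be joined to a head variable by a path that avoids the variables of $T$. An atom is \emph{dominated} by $T$ if none of its variables is outside $T$. Keep only the maximal atoms under domination, one from each equivalence class. For each existential variable that occurs in at least two kept atoms, take the set of kept atoms containing it. If these sets form a laminar family, the \emph{depth} of $Q$ is the number of sets in a longest chain. Otherwise the depth is infinite.

For example, $Q_{\mathrm{line}}$ has infinite depth, while adding an atom $R_4(x,x')$ to it gives depth $0$. The query
\[
Q_h(x_0,\ldots,x_h)\leftarrow R_0(x_0,y_1,\ldots,y_h),\ R_1(x_1,y_1),\ R_2(x_2,y_1,y_2),\ \ldots,\ R_h(x_h,y_1,\ldots,y_h)
\]
has depth $h$. The queries of depth $0$ are exactly those with head-domination.

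Our first result is an algorithm for all queries of finite depth. Throughout, hidden constants may depend on $Q$.

\begin{theorem}\label{thm:alg}
For every self-join-free conjunctive query $Q$ of finite depth $h$, $\SWP(Q)$ has a deterministic polynomial-time $O(\log^h N)$-approximation algorithm.
\end{theorem}

Our main result is that the exponent $h$ cannot be improved for any such query. We write $\QP$ for deterministic quasi-polynomial time and ETH for the Exponential Time Hypothesis.

\begin{theorem}\label{thm:finite}
Let $Q$ be a self-join-free conjunctive query of finite depth $h\ge1$. Unless $\NP\subseteq\QP$, $\SWP(Q)$ has no polynomial-time $O(\log^{h-\eps}N)$-approximation for any constant $\eps>0$. Under ETH, it has no polynomial-time $O(\log^hN/(\log\log N)^{7h})$-approximation.
\end{theorem}

Finally, we show that the strong hardness of line queries is shared by all remaining queries.

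\begin{theorem}\label{thm:infinite}
Let $Q$ be a self-join-free conjunctive query of infinite depth. Unless $\NP\subseteq\QP$, $\SWP(Q)$ has no polynomial-time $2^{\log^{1-\eps}N}$-approximation for any constant $\eps>0$. Under ETH, it has no polynomial-time $N^{1/(\log\log N)^6}$-approximation.
\end{theorem}

Table~\ref{tab:summary} compares the bounds. For infinite depth, we do not determine the exact ratio between the almost polynomial lower bound and the known polynomial upper bound.

\begin{table}[ht]
\centering
\small
\begin{tabular}{l|l|l|l|l}
Depth & Lower Bound & Upper Bound & Lower Bound & Upper Bound\\
 & (This paper) & (This paper) & (Previous) & (Previous)\\
\hline
$0$ & -- & $O(1)$ & -- & $O(1)$\\
$1$ & -- & {\boldmath$O(\log N)$} & $\Omega(\log N)$ & polynomial\\
$2\le h<\infty$ & {\boldmath$\log^{h-\eps}N$} & {\boldmath$O(\log^hN)$} & $\Omega(\log N)$ & polynomial\\
$\infty$ & {\boldmath$2^{\log^{1-\eps}N}$} & -- & $\Omega(\log N)$ & polynomial
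\end{tabular}
\caption{Bounds that hold for every query of the given depth. The previous bounds are from~\cite{HS24}, which has sharper ones for queries with one existential variable and for line queries.}
\label{tab:summary}
\end{table}

\paragraph*{Related work.}
Witnesses for a single answer were introduced by Buneman, Khanna and Tan~\cite{BKT01}, and Miao, Roy and Yang~\cite{MRY19} studied their minimization. Head-domination was identified by Kimelfeld, Vondr\'ak and Williams~\cite{KVW12} in the context of deletion propagation. Makhija and Gatterbauer~\cite{MG25} placed SWP and deletion propagation in a common integer programming framework. Esmailpour, Glavic, Hu and Sintos~\cite{EGHS25} considered a variant in which the witness need not come from a given database. Our laminarity condition is the \emph{hierarchical} property of Dalvi and Suciu~\cite{DS07}, applied after dominated atoms have been discarded.

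The best known example of a polylogarithmic threshold above $\log n$ is the group Steiner tree problem on trees. It has an $O(\log^2n)$-approximation by Garg, Konjevod and Ravi~\cite{GKR00} and a $\log^{2-\eps}n$ hardness by Halperin and Krauthgamer~\cite{HK03}. For directed Steiner tree, superpolylogarithmic hardness was obtained recently; see~\cite{BN26} and the references there. Those instances have an unbounded number of layers, whereas our query is fixed.

We use several known techniques. Our rounding combines shared random thresholds, as in Kleinberg and Tardos~\cite{KT02}, with top-down conditional sampling, as in~\cite{GKR00}. Gaining a logarithmic gap by superimposing geometrically spaced scales is an idea that appears in the hardness of unique coverage by Demaine, Feige, Hajiaghayi and Salavatipour~\cite{DFHS08}. Our intermediate problem borrows the number-on-the-forehead convention of Chandra, Furst and Lipton~\cite{CFL83}. To remove unintended answers, we adapt the padding technique of network design~\cite{KKL04} in the economical form used by Liao, Chen, Laekhanukit and Zhang~\cite{LCLZ22}, where all wrong indices are handled by one piece of padding per bit of the index.

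\paragraph*{Organization.}
Section~\ref{sec:prelim} contains definitions and tools, and Section~\ref{sec:overview} outlines the reductions. Section~\ref{sec:embed} reduces an intermediate covering problem to SWP. Theorems~\ref{thm:infinite} and~\ref{thm:finite} are proved in Sections~\ref{sec:infinite} and~\ref{sec:finite}, and Theorem~\ref{thm:alg} in Section~\ref{sec:alg}. Appendix~\ref{sec:lc} derives the form of label cover that we need.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are binary unless written $\ln$. For a vector $f$, we write $f_{-\ell}$ for $f$ without its $\ell$-th entry, and $f_{<\ell}$, $f_{\ge\ell}$, etc.\ for the corresponding subvectors.

\paragraph*{Smallest Witness.}
A self-join-free conjunctive query $Q$ has head variables $X$, existential variables $Y$, and $m$ atoms with distinct relation names. An atom $R$ has a variable set $\var(R)$, and every variable occurs in some atom. An atom \emph{meets} a set of variables if it contains one of them. Two variables are \emph{adjacent} if they occur in a common atom; paths and components refer to this graph.

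A database $D$ gives each atom $R$ a finite set of \emph{tuples}, which are assignments to $\var(R)$. A \emph{match} is an assignment $\nu$ to $X\cup Y$ whose restriction to each atom is a tuple of that atom. Its \emph{answer} is $\nu|_X$, and $Q(D)$ is the set of all answers. There are at most $N^m$ matches. We denote the size of a smallest witness by $\OPT(Q,D)$.

\paragraph*{Depth of a Query.}
For an atom $T$, let $\out(T)$ be the set of variables joined to a head variable by a path, possibly of length zero, that contains no variable of $T$. We say that $T$ \emph{dominates} $R$, written $R\preceq T$, if $\var(R)\cap\out(T)=\emptyset$.

\begin{lemma}\label{lem:dom}
We have $R\preceq T$ if and only if $\out(T)\subseteq\out(R)$. If $R\not\preceq T$, then $\var(R)\subseteq\var(T)\cup\out(T)$.
\end{lemma}
\begin{proof}
A path to a head variable that avoids $T$ lies inside $\out(T)$. If $R\preceq T$, it therefore avoids $R$ as well. The converse holds because $\out(R)$ is disjoint from $\var(R)$. If $R\not\preceq T$, then $R$ has a variable in $\out(T)$, and each neighbor of that variable is in $\var(T)$ or in $\out(T)$.
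\end{proof}

Thus $\preceq$ is a preorder. We choose one atom from each maximal equivalence class and call the chosen atoms \emph{principal}. Every atom is dominated by a principal atom, and no principal atom dominates another one. For $y\in Y$, let $\at(y)$ be the set of principal atoms containing $y$. We call $y$ \emph{shared} if $|\at(y)|\ge2$, and we put
\[
\+F=\{\at(y): y\text{ is shared}\}.
\]
If any two sets of $\+F$ are nested or disjoint, the \emph{depth} of $Q$ is the largest number of sets in a strict chain of $\+F$, which is $0$ when $\+F=\emptyset$. Otherwise the depth is $\infty$. By Lemma~\ref{lem:dom}, a shared variable of a principal atom $R$ occurs in every atom equivalent to $R$. Hence the depth does not depend on the choice of representatives.

\paragraph*{Label Cover.}
An instance consists of a simple biregular bipartite graph on $\+U\cup\+V$, a nonempty label set $\Lambda_u$ for each $u\in\+U$, a label set $\Sigma$ for $\+V$, and a map $\pi_{uv}:\Lambda_u\to\Sigma$ for each edge. A labeling satisfies the edge $uv$ if $\pi_{uv}$ maps the label of $u$ to the label of $v$. The \emph{value} is the largest fraction of edges that a labeling satisfies.

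The instance is \emph{$\lambda$-expanding} if the second singular value of its normalized bipartite adjacency matrix is at most $\sqrt\lambda$. In that case, if $u,u'$ are independent random neighbors of a uniform $v\in\+V$, then every $\varphi:\+U\to\mathbb{R}$ satisfies
\begin{equation}\label{eq:expand}
\E[\varphi(u)\varphi(u')]\le(\E\varphi)^2+\lambda\,\E[\varphi^2].
\end{equation}
The next lemma follows from standard PCP tools. We prove it in Appendix~\ref{sec:lc}.

\begin{lemma}\label{lem:lc}
Given a 3-CNF formula with a sufficiently large number $n$ of clauses and an integer $r\ge1$, one can construct in time $2^{O(r\log^5n)}$ a $(1/n)$-expanding label cover instance in which $|\+V|$ is a power of two. Its value is $1$ if the formula is satisfiable, and at most $2^{-\Omega(r)}$ otherwise.
\end{lemma}

By the sparsification lemma~\cite{IPZ01}, ETH implies that 3-SAT with $n$ clauses cannot be decided in time $2^{o(n)}$.

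\paragraph*{Set Cover.}
For a family $\+S$ of sets with union $\+X$, let $\tau$ be the least number of sets that cover $\+X$.

\begin{theorem}[\cite{RS97,DS14}]\label{thm:sc}
There is a polynomial-time reduction that maps a 3-CNF formula with $n$ clauses to a triple $(\+X,\+S,k)$ such that $\tau\le k$ if the formula is satisfiable, and $\tau=\Omega(k\log n)$ otherwise.
\end{theorem}

We also use Lov\'asz's bound on the integrality gap~\cite{Lov75}, in its dual form. If covering $\+X'\subseteq\+X$ takes $\tau'$ sets, then there are weights $w:\+X'\to[0,1]$ of total at least $\tau'/(1+\log|\+X|)$ such that every set of $\+S$ has weight at most $1$.

\paragraph*{Hashing.}
An indexed family of maps $A\to B$ is \emph{pairwise independent} if the values of a random member are uniform and pairwise independent. When $|B|$ is a power of two, truncated affine maps over a binary field form such a family. Its size is a power of two and is at most $4\max(|A|,|B|)^2$. We always use these families. The following is a form of the leftover hash lemma~\cite{ILL89}.

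\begin{lemma}\label{lem:hash}
Let $\+G$ be a pairwise independent family of maps $[M]\to B$. Let $\varphi:\+G\to[0,1]$ and $\psi:[M]\times B\to[0,\psi_{\max}]$. For independent uniform $G\in\+G$, $s\in[M]$ and $b\in B$,
\[
\E[\varphi(G)\,\psi(s,G(s))]\le\E[\varphi(G)]\cdot\E[\psi(s,b)]+\psi_{\max}/\sqrt M .
\]
\end{lemma}
\begin{proof}
As a function of $G$, the average $\E_s\psi(s,G(s))$ has mean $\E\psi(s,b)$ and variance at most $\psi_{\max}^2/M$. Its expected deviation from the mean is thus at most $\psi_{\max}/\sqrt M$.
\end{proof}

\section{Overview of the Reductions}
\label{sec:overview}

Both hardness results must hold for every query of a given depth. We therefore pass through one intermediate problem, which uses only the structure that all such queries have in common.

\paragraph*{Forehead Cover.}
A \emph{pattern} for $p$ players is a sequence of sets $I_1,\ldots,I_p\subseteq[p]$ with $\ell\in I_\ell$. An instance has finite sets $F_1,\ldots,F_p$ and a nonempty finite set $\Gamma$ of pairs $(f,b)$, where $f\in F_1\times\cdots\times F_p$ and $b=(b_1,\ldots,b_p)$. If $(f,b)\in\Gamma$, we call $f$ a \emph{demand} and $b$ an \emph{option} for $f$. Player $\ell$ has $f_\ell$ on the forehead and sees only
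\[
\view_\ell(f,b)=\big(f_{-\ell},\,(b_i)_{i\in I_\ell}\big).
\]
The instance also gives integers $n_1,\ldots,n_p$, where $n_\ell$ is at least the number of distinct vectors $f_{-\ell}$ among the demands. A \emph{solution} is a set $W\subseteq\Gamma$ that contains an option for every demand, and
\[
\cost(W)=\sum_{\ell=1}^p\frac{|\view_\ell(W)|}{n_\ell}.
\]
We write $\opt(\Gamma)$ for the least cost, and $\|\Gamma\|=|\Gamma|+\sum_\ell(|F_\ell|+n_\ell)$ for the size of the instance.

A query \emph{contains} the pattern if it has distinct principal atoms $R_1,\ldots,R_p,S$ and distinct existential variables $y_1,\ldots,y_p\in\var(S)$ such that $y_i\in\var(R_\ell)$ exactly when $i\in I_\ell$. Two patterns matter.
\begin{itemize}
\item A query of infinite depth contains the \textbf{split pattern} $I_1=\{1\}$, $I_2=\{2\}$. Take intersecting, non-nested sets $\at(y_1)$ and $\at(y_2)$. Pick $S$ in both, $R_1$ only in the first, and $R_2$ only in the second.
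\item A query of finite depth $h\ge1$ contains the \textbf{chain pattern} $I_\ell=[\ell]$ for $h$ players. Take a chain $\at(y_1)\supsetneq\cdots\supsetneq\at(y_h)$ in $\+F$. Pick $R_\ell\in\at(y_\ell)\setminus\at(y_{\ell+1})$ for $\ell<h$, and distinct $R_h,S\in\at(y_h)$.
\end{itemize}

\paragraph*{Tags and Padding Tuples.}
In the database, the tuples of $R_\ell$ are the views of player $\ell$, and the atom $S$ checks membership in $\Gamma$. We write $f_\ell$ on all variables of $\out(R_\ell)$, so that every principal atom but $R_\ell$ sees it. Since $\out(R_\ell)$ may be disconnected, the join also creates answers in which two copies of $f_\ell$ differ. Such copies differ in some bit. One cheap family of \emph{padding tuples} for each bit then takes care of all these answers.

\paragraph*{Many Scales.}
The split pattern encodes label cover directly. For the chain pattern, one logarithmic factor comes from set cover. Each of the other $h-1$ factors comes from a label cover instance whose labels are hashed to ranges of sizes $K,K^2,\ldots,K^L$, where $L$ is close to $\log N$. A perfect labeling produces agreement at all $L$ scales at once. If the value is small, then lists of labels produce significant agreement per label at only $O(1)$ scales. We obtain a gap of $\Omega(L)$ in this way, and the chain pattern lets us multiply these gaps.

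\paragraph*{Hiding the Tests.}
To multiply the gaps, some data must be hidden from several players, although each player misses only one forehead. We encode such data as the value of a hash function. The function is on the forehead of the last player, and its argument is spread over other foreheads. The soundness proof compares only two players at a time, so Lemma~\ref{lem:hash} suffices to show that the data stays hidden.

\section{From Forehead Cover to Smallest Witness}
\label{sec:embed}

Let $Q$ contain a pattern through $R_1,\ldots,R_p,S$ and $y_1,\ldots,y_p$. We turn a forehead cover instance with this pattern into a database $D$.

\paragraph*{Base Construction.}
Put $n_T=n_\ell$ if $T=R_\ell$, and $n_T=|\Gamma|$ for every other principal atom $T$. A \emph{copy vector} $\gamma$ has an entry $\gamma_T\in[n_T]$ for each principal atom $T$. Let $\Pi=\prod_Tn_T$ be the number of copy vectors. For each $(f,b)\in\Gamma$ and each $\gamma$, we define an assignment $\nu_{f,b,\gamma}$.
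\begin{enumerate}
\item The \emph{$T$-tag} is $(f_\ell,\gamma_T)$ if $T=R_\ell$, and it is $\gamma_T$ for the other principal atoms. We encode tags as binary strings of a common length $O(\log\|\Gamma\|)$.
\item The value of a variable $v$ lists the $T$-tags of all principal atoms $T$ with $v\in\out(T)$.
\item The value of $y_i$ also includes $b_i$.
\end{enumerate}
The restrictions of these assignments to the atoms are the \emph{base tuples}. A principal atom meets $\out(T)$ for every principal $T$ other than itself. Hence the $R_\ell$-tuple of $\nu_{f,b,\gamma}$ encodes exactly $\view_\ell(f,b)$ and $(\gamma_T)_{T\ne R_\ell}$, and the $S$-tuple determines $(f,b)$.

\paragraph*{Final Construction.}
Consider the graph induced on $Y$. Let $Y^*$ be its component containing $y_1,\ldots,y_p$, and let $X^*$ be the set of head variables adjacent to $Y^*$. Every atom that meets $Y^*$, in particular each of $R_1,\ldots,R_p,S$, lies inside $X^*\cup Y^*$.

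We create a new symbol $\star=(T,x,x',j)$ for every principal atom $T$, every ordered pair of distinct $x,x'\in X^*\cap\out(T)$, and every bit position $j$. For each atom $U$ that meets $Y^*$, consider the base tuples of $U$ that satisfy the following two conditions.
\begin{enumerate}
\item If $x\in\var(U)$, then bit $j$ of the $T$-tag on $x$ is $0$.
\item If $x'\in\var(U)$, then bit $j$ of the $T$-tag on $x'$ is $1$.
\end{enumerate}
For each such tuple we add a \emph{padding tuple}, in which the values of all variables of $Y^*$ are replaced by $\star$. The database $D$ consists of all base and padding tuples.

We call an answer \emph{coherent} if, for every principal $T$, all variables of $X^*\cap\out(T)$ carry the same $T$-tag.

\begin{claim}\label{cl:coherent}
A match $\nu$ with a coherent answer agrees on $X^*\cup Y^*$ with some $\nu_{f,b,\gamma}$, where $(f,b)\in\Gamma$. The answer determines $f$ and $\gamma$.
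\end{claim}
\begin{proof}
Suppose that $\nu$ uses a symbol $\star=(T,x,x',j)$. Since $Y^*$ is connected, all its variables have the value $\star$. Each of $x$ and $x'$ lies in an atom that meets $Y^*$, so their $T$-tags differ in bit $j$. This contradicts coherence. Hence $\nu$ uses only base tuples.

It follows that adjacent variables of $\out(T)$ carry the same $T$-tag. Each variable of $Y^*\cap\out(T)$ has a path inside $\out(T)$ to a head variable, and the first head variable on this path is in $X^*$. By coherence, all variables of $(X^*\cup Y^*)\cap\out(T)$ carry one $T$-tag, which can be read from the answer. This set is nonempty, because $S$ or $R_1$ is different from $T$. The tags define $f$ and $\gamma$, and the values of $y_1,\ldots,y_p$ define $b$. As the $S$-tuple of $\nu$ is a base tuple, $(f,b)\in\Gamma$.
\end{proof}

\paragraph*{Completeness.}
Let $W$ be a solution. Let $D'$ consist of all padding tuples and of the tuples of $\nu_{f,b,\gamma}$ for all $(f,b)\in W$ and all $\gamma$. The base tuples of an atom that does not meet $Y^*$ do not depend on $b$, so all of them are in $D'$.

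We check that $D'$ is a witness. Let $\nu$ be a match in $D$. If $\nu$ uses a padding symbol, then it is already a match in $D'$. If its answer is coherent, take $f$ and $\gamma$ from Claim~\ref{cl:coherent} and a pair $(f,b')\in W$, and replace $\nu$ on $Y^*$ by $\nu_{f,b',\gamma}$. In the remaining case, $\nu$ uses only base tuples, and there are $T$, $j$ and $x,x'\in X^*\cap\out(T)$ such that bit $j$ of the $T$-tag is $0$ on $x$ and $1$ on $x'$. We then replace $\nu$ on $Y^*$ by the symbol $(T,x,x',j)$. Each replacement gives a match in $D'$ with the same answer.

To bound $|D'|$, consider an atom $U$ and a principal atom $T$ with $U\preceq T$. No variable of $U$ carries the $T$-tag. If $y_i\in\var(U)$, then $y_i\in\var(T)$: this is clear for $T=S$, and otherwise it follows from Lemma~\ref{lem:dom} applied to $S\not\preceq T$. So the $U$-tuple of $\nu_{f,b,\gamma}$ is determined by its $T$-tuple. The number of base tuples of $U$ in $D'$ is therefore at most $|\view_\ell(W)|\,\Pi/n_\ell$ if $T=R_\ell$, and at most $|\Gamma|\,\Pi/n_T=\Pi$ otherwise.

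For a fixed symbol $\star$, a padding tuple of $U$ is determined by the tags other than the $T$-tag. There are at most $\Pi$ choices for these tags. For $T=R_\ell$, this uses the assumption that $n_\ell$ is at least the number of vectors $f_{-\ell}$. There are $O(\log\|\Gamma\|)$ symbols, so $|D'|=O(\Pi\cdot(\cost(W)+\log\|\Gamma\|))$.

\paragraph*{Soundness.}
Let $D'$ be a witness. For a copy vector $\gamma$, let $W_\gamma$ be the set of pairs $(f,b)\in\Gamma$ such that the tuples of $\nu_{f,b,\gamma}$ in $R_1,\ldots,R_p$ all belong to $D'$. Each demand $f$, together with $\gamma$, defines a coherent answer in $Q(D)$. This answer has a match in $D'$, so $W_\gamma$ is a solution by Claim~\ref{cl:coherent}.

A base tuple of $R_\ell$ encodes one view and is consistent with exactly $n_\ell$ copy vectors. Thus $\sum_\gamma|\view_\ell(W_\gamma)|/n_\ell$ is at most the number of $R_\ell$-tuples in $D'$. Summing over $\ell$ gives $\Pi\cdot\opt(\Gamma)\le\sum_\gamma\cost(W_\gamma)\le|D'|$. We have proved the following.

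\begin{lemma}\label{lem:embed}
Let $Q$ contain a pattern. From a forehead cover instance with this pattern, one can compute in polynomial time a database $D$ with $|\Gamma|\le|D|\le\|\Gamma\|^{O(1)}$ and an integer $\Pi$ such that
\[
\Pi\cdot\opt(\Gamma)\le\OPT(Q,D)\le O\big(\Pi\cdot(\opt(\Gamma)+\log\|\Gamma\|)\big).
\]
\end{lemma}

\section{Inapproximability for Queries of Infinite Depth}
\label{sec:infinite}

A query of infinite depth contains the split pattern, for which we encode the minimization version of label cover.

\paragraph*{Reduction.}
Take the instance of Lemma~\ref{lem:lc} with $r\ge\log n$. Let $F_1=\+V$, $F_2=\+U$, $n_1=|\+U|$ and $n_2=|\+V|$. For every edge $uv$, the pair $(v,u)$ is a demand, and its options are $(c,\pi_{uv}(c))$ for $c\in\Lambda_u$. Player~1 sees $u$ and its label, and player~2 sees $v$ and its label.

\paragraph*{Completeness.}
A labeling that satisfies all edges gives a solution of cost $2$.

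\paragraph*{Soundness.}
The views of a solution of cost $t$ give every vertex a list of labels, and the lists of each edge contain a satisfying pair. For a random edge, the two list sizes have expected sum $t$. So on at least half of the edges, their sum is at most $2t$ and their product is at most $t^2$. Picking a random label from each list shows that the value is at least $1/(2t^2)$. For an unsatisfiable formula, we get $t\ge2^{\Omega(r)}$.

\paragraph*{Hardness Gap.}
Lemma~\ref{lem:embed} gives a database with $\log N=O(r\log^5n)$ and a gap of $2^{\Omega(r)}/O(r\log^5n)=2^{\Omega(r)}$. If $r=\lceil\log^An\rceil$ for a large constant $A=A(\eps)$, the reduction takes quasi-polynomial time and $\log^{1-\eps}N=o(r)$. If $r=\lceil\sqrt n\rceil$, it takes time $2^{o(n)}$ and $\log N/(\log\log N)^6=o(r)$. This proves the theorem.

\begin{restated}{thm:infinite}
Let $Q$ be a self-join-free conjunctive query of infinite depth. Unless $\NP\subseteq\QP$, $\SWP(Q)$ has no polynomial-time $2^{\log^{1-\eps}N}$-approximation for any constant $\eps>0$. Under ETH, it has no polynomial-time $N^{1/(\log\log N)^6}$-approximation.
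\end{restated}

\section{Inapproximability in Terms of the Depth}
\label{sec:finite}

We now reduce 3-SAT to forehead cover with the chain pattern for $h$ players. Put $d=h-1$. The formula has $n$ clauses, where $n$ is large. The reduction has a parameter $L$, which is a power of two with $\log n\le L\le n^{1/(h+2)}$. The gap will be $\Omega(L^h)$.

\paragraph*{Base Construction.}
We derive two instances from the formula.
\begin{enumerate}
\item Repeat clauses until there are $2^L$ of them, apply Theorem~\ref{thm:sc}, and take $2^L$ disjoint copies of the result. Duplicate one element until the number of elements is a power of two. We get a set cover instance $(\+X,\+S,k)$ of size $2^{O(L)}$ with $k\ge2^L$. It has $\tau\le k$ if the formula is satisfiable, and $\tau=\Omega(kL)$ otherwise.
\item Put
\[
H=1+\log|\+X|=O(L),\qquad \eta=\frac1{HL^d},
\]
and let $K$ be the least power of two with $K\ge10L/\eta$. Then $K=O(L^{h+1})$, so $K\le n$. Apply Lemma~\ref{lem:lc} to the original formula with a suitable $r=O(L\log n)$. We get a $(1/K)$-expanding label cover instance of size $2^{O(L\log^6n)}$. Its value is $1$ if the formula is satisfiable, and at most $K^{-2L-2}$ otherwise. Let $\Delta$ be the degree of the vertices of $\+V$.
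\end{enumerate}

\paragraph*{Gadget with $L$ Scales.}
Let $Z=\F_2^{L\log K}$. For $i\in[L]$, let $Z_i$ be the subgroup of vectors supported on the first $i\log K$ coordinates, so $|Z_i|=K^i$. Let $\+H$ be a pairwise independent family of maps $\Sigma\to Z$. For $\chi\in\+H$, let $\chi_i:\Sigma\to Z_i$ be obtained from $\chi$ by zeroing the other coordinates.

A \emph{test} is a tuple $a=(v,i,\chi,z)$ in $\+A=\+V\times[L]\times\+H\times Z$. Note that $|\+A|$ is a power of two. A \emph{probe} of this test is a pair $e=(a,u)$, where $u$ is a neighbor of $v$. Every test has $\Delta$ probes. The \emph{signature} of a label $c\in\Lambda_u$ at the probe $e$ is
\[
\sig(e,c)=z+\chi_i(\pi_{uv}(c))\in Z .
\]
Under a labeling that satisfies all edges, all probes of a test get the same signature. The next lemma shows that such agreement is expensive when the value is small.

\begin{lemma}\label{lem:scales}
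Suppose that the formula is unsatisfiable. Fix $\beta\in Z$ and lists $C_u\subseteq\Lambda_u$ of average size $\rho=\E_u|C_u|$. Call a probe $e=(a,u)$ \emph{hit} if $\sig(e,c)=\beta$ for some $c\in C_u$. Call a test \emph{heavy} if more than an $\eta$ fraction of its probes are hit. Then a uniform probe satisfies
\[
\Pr[\text{the probe is hit and its test is heavy}]\le\frac4L\cdot\frac{\rho}{|Z|}.
\]
\end{lemma}
\begin{proof}
For $i\in[L]$ and $\zeta\in Z_i$, let $g=g_i(v,\chi,\zeta)$ be the fraction of neighbors $u$ of $v$ such that $\chi_i(\pi_{uv}(c))=\zeta$ for some $c\in C_u$. The fraction of hit probes of the test $(v,i,\chi,z)$ is $g_i(v,\chi,\beta-z)$ if $\beta-z\in Z_i$, and it is $0$ otherwise. So the probability in question equals $\frac{1}{L|Z|}\sum_iA_i$, where
\[
A_i=\E_{v,\chi}\sum_{\zeta\in Z_i}g\cdot\one[g>\eta].
\]
We must show that $\sum_iA_i\le4\rho$. Each label accounts for one $\zeta$, and $g\le1$, so $A_i\le\min(\rho,K^i)$. The scales with $K^i\le\rho$ thus contribute at most $2\rho$ in total. At most one scale has $\rho<K^i\le K\rho$, and it contributes at most $\rho$. For every other scale, put $q=K^i>K\rho$. We claim that
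\begin{equation}\label{eq:second}
\E_{v,\chi}\sum_{\zeta\in Z_i}g^2\le\frac{10\rho}K .
\end{equation}
This gives $A_i\le10\rho/(K\eta)\le\rho/L$, which finishes the proof.

Let $u,u'$ be independent random neighbors of $v$. The left side of~\eqref{eq:second} is the expected number of values $\zeta$ produced by both $C_u$ and $C_{u'}$. This number is at most $\sqrt{|C_u||C_{u'}|}$. By~\eqref{eq:expand} and the inequality $\sqrt{|C_u|}\le|C_u|$, its expectation is at most $\rho^2+\rho/K$. This proves~\eqref{eq:second} when $\rho\le1/K$.

Now let $\rho>1/K$. Call $u$ \emph{large} if $|C_u|>q$, and \emph{small} otherwise. Write $g=g'+g''$, where $g'$ counts the small neighbors and $g''$ the large ones. The fraction of large vertices is $\mu\le\rho/q<1/K$. By~\eqref{eq:expand},
\[
\E\sum_\zeta(g'')^2\le q\Pr[u,u'\text{ are large}]\le q\,(\mu^2+\mu/K)\le2\rho/K .
\]

Next, empty the lists of the large vertices. Then $\E\sum_\zeta(g')^2$ is at most the expected number of pairs $(c,c')\in C_u\times C_{u'}$ with $\chi_i(\pi_{uv}(c))=\chi_i(\pi_{u'v}(c'))$. These pairs are of two kinds.
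\begin{itemize}
\item Pairs with $\pi_{uv}(c)=\pi_{u'v}(c')$. Label each vertex of $\+U$ randomly from its list. Independently, label each $v$ by projecting a random label from the list of a random neighbor. Use arbitrary labels where a list is empty. The expected fraction of satisfied edges is at least $q^{-2}$ times the expected number of these pairs. Hence that number is at most $q^2K^{-2L-2}\le K^{-2}<\rho/K$.
\item Pairs with different projections. Each of them collides under $\chi_i$ with probability $1/q$. The lists now satisfy $\E|C_u|\le\rho$ and $\E|C_u|^2\le q\rho$. By~\eqref{eq:expand}, these pairs contribute at most $(\rho^2+q\rho/K)/q\le2\rho/K$.
\end{itemize}
Since $g^2\le2(g')^2+2(g'')^2$, inequality~\eqref{eq:second} follows.
\end{proof}

\paragraph*{Final Construction.}
We combine the set cover instance with $d$ copies of the gadget. Put
\[
\Xi=|\+S|\cdot|Z|^d\cdot\max_u|\Lambda_u|^d,\qquad M=\big(hH\,\Xi\,|\+X|\,|\+U|^d\big)^2 .
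\]
Let $\+G_0$ be a pairwise independent family of maps $[M]^d\to\+X$. For $\ell\in[d]$, let $\+G_\ell$ be a pairwise independent family of maps $[M]^{d-\ell}\to\+A$. Here $[M]^0$ is a one-point set.
\begin{enumerate}
\item For $\ell\in[d]$, the forehead of player $\ell$ holds a pair $f_\ell=(u_\ell,s_\ell)\in\+U\times[M]$. The forehead of player $h$ holds $f_h=G=(G_0,\ldots,G_d)\in\+G_0\times\cdots\times\+G_d$.
\item The foreheads determine an element $\omega=G_0(s)$ and tests $a_\ell=G_\ell(s_{>\ell})$ for $\ell\in[d]$. The vector $f$ is a demand if $e_\ell=(a_\ell,u_\ell)$ is a probe for every $\ell\in[d]$.
\item A demand has one option for each set $\sigma\in\+S$ containing $\omega$ and each choice of labels $c_\ell\in\Lambda_{u_\ell}$, $\ell\in[d]$. With $\beta_\ell=\sig(e_\ell,c_\ell)$ and $\beta=(\beta_1,\ldots,\beta_d)$, this option is
\[
b_1=(\sigma,\beta),\qquad b_2=c_1,\quad\ldots,\quad b_h=c_d .
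\]
\item For $\ell\in[d]$, the vector $f_{-\ell}$ determines $a_\ell,\ldots,a_d$. Let $P_\ell$ be the set of all vectors $f_{-\ell}$ for which $e_{\ell+1},\ldots,e_d$ are probes. Let $P_h=(\+U\times[M])^d$. For $\ell\in[h]$, set $n_\ell=|P_\ell|\cdot|Z|^{\ell-1}$.
\end{enumerate}
Player $\ell$ sees $f_{-\ell}$ and the \emph{prefix} $(\sigma,\beta,c_{<\ell})$ of the option. Every demand has $f_{-\ell}\in P_\ell$, so the numbers $n_\ell$ are admissible. The size of the instance and the time to build it are $2^{O(L\log^6n)}$.

\paragraph*{Completeness.}
Suppose that the formula is satisfiable. Fix a cover by at most $k$ sets and a labeling that satisfies all edges. For each demand, take $\sigma$ from the cover, and let $c_j$ be the label of $u_j$. Then $\beta_j$ depends only on $a_j$. So $f_{-\ell}$ determines $c_{<\ell}$ and $\beta_{\ge\ell}$, and there are at most $k|Z|^{\ell-1}$ choices for $\sigma$ and $\beta_{<\ell}$. Player $\ell$ therefore has at most $kn_\ell$ views, and $\opt(\Gamma)\le hk$.

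\paragraph*{Soundness.}
Suppose that the formula is unsatisfiable, and let $W$ be a solution. Let $W_\ell(f_{-\ell})$ be the set of prefixes that occur together with $f_{-\ell}$ in $\view_\ell(W)$. Put $t_\ell=|\view_\ell(W)|/n_\ell$. For a uniform $f_{-\ell}\in P_\ell$, we have
\begin{equation}\label{eq:lists}
\E|W_\ell(f_{-\ell})|=t_\ell\,|Z|^{\ell-1}.
\end{equation}
We sample a \emph{random demand} by choosing $s$ and $G$ uniformly, and then choosing a uniform probe $e_\ell$ of each test $a_\ell$. In this experiment, $s,\omega,e_1,\ldots,e_d$ are independent and uniform. We write $e=(e_1,\ldots,e_d)$.

We first prune the lists of player $h$, one level at a time. For $\ell=d,\ldots,0$, we define sets $\+L_\ell(s,u_{\le\ell},e_{>\ell})$ of prefixes $(\sigma,\beta,c_{\le\ell})$. The arguments range over all $s\in[M]^d$, all vertices $u_j\in\+U$ and all probes $e_j$. We start with $\+L_d(s,u)=W_h(f_{-h})$, where $f_{-h}=(u_j,s_j)_{j\in[d]}$.

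Given $\+L_\ell$ with $\ell\ge1$, fix $s$, $u_{<\ell}$, $e_{>\ell}$ and a prefix $\xi=(\sigma,\beta,c_{<\ell})$. Consider the target $\beta_\ell$ and the lists
\[
C_{u_\ell}=\{c:(\xi,c)\in\+L_\ell(s,u_{\le\ell},e_{>\ell})\},\qquad u_\ell\in\+U .
\]
They define hit probes and heavy tests as in Lemma~\ref{lem:scales}. For each hit probe $e_\ell$, we do the following.
\begin{itemize}
\item If its test is heavy, we put $\xi$ into $\+L_{\ell-1}(s,u_{<\ell},e_{\ge\ell})$.
\item Otherwise, we put $\xi$ into the set $\+B_\ell(s,u_{<\ell},e_{\ge\ell})$ of \emph{discarded} prefixes.
\end{itemize}
Note that $G$ is not an argument of any of these sets. By the definition of a heavy test, for fixed $s$, $u_{<\ell}$, $a_\ell$, $e_{>\ell}$ and $\xi$, a random probe $e_\ell$ of $a_\ell$ satisfies
\begin{equation}\label{eq:light}
\Pr[\xi\in\+B_\ell]\le\eta .
\end{equation}
Summing Lemma~\ref{lem:scales} over $\xi$ gives $\E|\+L_{\ell-1}|\le\frac4{L|Z|}\E|\+L_\ell|$, where all arguments are independent and uniform. Together with~\eqref{eq:lists}, this yields
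\begin{equation}\label{eq:pruned}
\E|\+L_0(s,e)|\le(4/L)^d\,t_h .
\end{equation}

For each pair $(s,e)$, consider the elements of $\+X$ that lie in no set $\sigma$ occurring in $\+L_0(s,e)$. Covering them takes at least $\tau-|\+L_0(s,e)|$ sets. By Lov\'asz's bound, there are weights $w_{s,e}:\+X\to[0,1]$, supported on these elements, whose total is at least $(\tau-|\+L_0(s,e)|)/H$ and which give each set of $\+S$ weight at most $1$. In a random demand, $\omega$ is independent of $(s,e)$. By~\eqref{eq:pruned},
\begin{equation}\label{eq:dual}
\E\big[\,|\+X|\,w_{s,e}(\omega)\big]\ge\frac{\tau-(4/L)^dt_h}{H}.
\end{equation}
We now charge this quantity to the other players.

\begin{claim}\label{cl:charge}
For a random demand, $\E[\,|\+X|\,w_{s,e}(\omega)]\le\eta\sum_{\ell=1}^dt_\ell+1/H$.
\end{claim}
\begin{proof}
Consider a demand with $w_{s,e}(\omega)>0$, and an option $(\sigma,\beta,c)$ for it in $W$. This option lies in $\+L_d$. If $(\sigma,\beta,c_{\le\ell})\in\+L_\ell$ and $\ell\ge1$, then $e_\ell$ is hit, because $\sig(e_\ell,c_\ell)=\beta_\ell$. So $(\sigma,\beta,c_{<\ell})$ lies in $\+L_{\ell-1}$ or in $\+B_\ell$. Since $\omega\in\sigma$ has positive weight, $(\sigma,\beta)\notin\+L_0$. Hence some prefix of the option is discarded. It follows that $\E[\,|\+X|\,w_{s,e}(\omega)]\le\sum_{\ell=1}^dJ_\ell$, where
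\[
J_\ell=\E\sum_{\xi=(\sigma,\beta,c_{<\ell})}\one[\xi\in W_\ell(f_{-\ell})]\cdot\one[\xi\in\+B_\ell]\cdot|\+X|\,w_{s,e}(\omega)\,\one[\omega\in\sigma]\cdot\prod_{j<\ell}\one[\sig(e_j,c_j)=\beta_j].
\]
The sum ranges over at most $\Xi$ prefixes, with $c_j\in\Lambda_{u_j}$. We show that $J_\ell\le\eta t_\ell+1/(hH)$.

We first change the experiment. For $j<\ell$, we draw $u_j$ uniformly from $\+U$, independently of everything else, and we multiply the summand by $\frac{|\+U|}{\Delta}\one[e_j\text{ is a probe}]$. This does not change $J_\ell$.

Now condition on $s_{-\ell}$, $G_{\ge\ell}$ and $u_1,\ldots,u_d$, and fix $\xi$. This fixes $e_{\ge\ell}$, while $s_\ell$ and $G_{<\ell}=(G_0,\ldots,G_{\ell-1})$ remain independent and uniform. Each of $G_0,\ldots,G_{\ell-1}$ has $s_\ell$ among its arguments. So the maps $s_\ell\mapsto(\omega,a_{<\ell})$, indexed by $G_{<\ell}$, form a pairwise independent family. The summand is the product of
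\[
\varphi(G_{<\ell})=\one[\xi\in W_\ell(f_{-\ell})],
\]
which does not depend on $s_\ell$, and
\[
\psi(s_\ell,\omega,a_{<\ell})=\one[\xi\in\+B_\ell]\cdot|\+X|\,w_{s,e}(\omega)\,\one[\omega\in\sigma]\cdot\prod_{j<\ell}\frac{|\+U|}{\Delta}\one[e_j\text{ is a probe and }\sig(e_j,c_j)=\beta_j].
\]
Here $\psi=0$ if some $e_j$ is not a probe, and always $\psi\le|\+X||\+U|^d$. By Lemma~\ref{lem:hash} and the choice of $M$, the conditional expectation of the summand is at most $\E\varphi\cdot\E\psi+1/(hH\Xi)$, where the arguments of $\psi$ are now independent and uniform.

To bound $\E\psi$, average first over $\omega$. This turns $|\+X|\,w_{s,e}(\omega)\one[\omega\in\sigma]$ into the weight of $\sigma$, which is at most $1$. Then average over $a_j=(v,i,\chi,z)$ for each $j<\ell$. By biregularity, $v$ is adjacent to $u_j$ with probability $\Delta/|\+U|$, and exactly one $z$ gives the signature $\beta_j$. So each factor of the product has mean $1/|Z|$. The set $\+B_\ell$ depends neither on $\omega$ nor on $a_{<\ell}$. Therefore,
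\[
\E\psi\le|Z|^{-(\ell-1)}\Pr_{s_\ell}[\xi\in\+B_\ell].
\]

Next, average over $u_\ell$, that is, over the probe $e_\ell$ of $a_\ell$. Player $\ell$ does not see $u_\ell$, so $\E\varphi$ is unaffected, and~\eqref{eq:light} bounds the average of the last probability by $\eta$. Finally, sum over $\xi$ and remove the rest of the conditioning. In the changed experiment, $f_{-\ell}$ is uniform in $P_\ell$. By~\eqref{eq:lists},
\[
J_\ell\le\eta\,|Z|^{-(\ell-1)}\,\E|W_\ell(f_{-\ell})|+\frac1{hH}=\eta t_\ell+\frac1{hH}.\qedhere
\]
\end{proof}

Combining~\eqref{eq:dual} with Claim~\ref{cl:charge} and $H\eta=L^{-d}$, we obtain
\[
\tau\le(4/L)^dt_h+L^{-d}\sum_{\ell=1}^dt_\ell+1\le(4/L)^d\cost(W)+1 .
\]
Since $\tau=\Omega(kL)$, we conclude that $\opt(\Gamma)=\Omega(kL^h)$.

\paragraph*{Hardness Gap.}
A query of depth $h$ contains the chain pattern, so Lemma~\ref{lem:embed} applies. We have $\log\|\Gamma\|=O(L\log^6n)$, which is at most $n\le2^L\le k$ for large $n$. Thus $\OPT(Q,D)=O(\Pi k)$ if the formula is satisfiable, and $\OPT(Q,D)=\Omega(\Pi kL^h)$ otherwise. Moreover, $\log N=O(L\log^6n)$.

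If $L=\Theta(\log^An)$ for a large constant $A=A(h,\eps)$, the reduction takes quasi-polynomial time and $\log N=O(L^{1+6/A})$. Hence $\log^{h-\eps}N=o(L^h)$. If $L=\Theta(n^{1/(h+2)})$, the reduction takes time $2^{o(n)}$, and $\log^hN/(\log\log N)^{7h}=O(L^h/\log^hn)=o(L^h)$. This proves the theorem.

\begin{restated}{thm:finite}
Let $Q$ be a self-join-free conjunctive query of finite depth $h\ge1$. Unless $\NP\subseteq\QP$, $\SWP(Q)$ has no polynomial-time $O(\log^{h-\eps}N)$-approximation for any constant $\eps>0$. Under ETH, it has no polynomial-time $O(\log^hN/(\log\log N)^{7h})$-approximation.
\end{restated}

\section{Approximation Algorithm for Queries of Finite Depth}
\label{sec:alg}

Let $Q$ have finite depth $h$. We may assume that $N\ge2$ and $Q(D)\ne\emptyset$, and we write $\OPT$ for $\OPT(Q,D)$.

\paragraph*{Removing Dominated Atoms.}
Let $P$ be the set of all head variables and shared variables. For a principal atom $R$, put $\key(R)=\var(R)\cap P$. By Lemma~\ref{lem:dom} and the definition of $\out(R)$,
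\begin{equation}\label{eq:key}
P\setminus\out(R)=\key(R).
\end{equation}
A \emph{key} is a pair $(R,\kappa)$, where $R$ is principal and $\kappa$ is the restriction of a match to $\key(R)$. There are at most $N$ keys. For each key we fix one match $\nu_{R,\kappa}$ that extends it. To \emph{buy} the key means to add the $m$ tuples of this match to the output. An answer is \emph{served} if it extends to an assignment $\alpha$ on $P$ such that $(R,\alpha|_{\key(R)})$ is a bought key for every principal $R$.

\begin{lemma}\label{lem:glue}
Every served answer has a match in the output.
\end{lemma}
\begin{proof}
Let $J$ be a component of the graph induced on the variables outside $P$. Choose a principal atom $T=T_J$ that dominates some atom meeting $J$. We claim that $T$ dominates all atoms meeting $J$. Since $J$ is connected, it suffices to show that every atom $U$ containing a variable $v\in J\setminus\out(T)$ satisfies $U\preceq T$.

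If $v\notin\var(T)$, this follows from Lemma~\ref{lem:dom}. If $v\in\var(T)$, take a principal $T'$ with $U\preceq T'$, so that $v\notin\out(T')$. If $T'\ne T$, then Lemma~\ref{lem:dom} gives $v\in\var(T')$. This makes $v$ shared, which contradicts $v\notin P$. So $T'=T$, and the claim holds.

By~\eqref{eq:key}, every atom that meets $J$ lies inside $J\cup\key(T_J)$. Similarly, every atom inside $P$ lies inside $\key(T)$ for a principal $T$ dominating it. Now let $\alpha$ serve an answer, and let $\nu_T$ be the match fixed for the key $(T,\alpha|_{\key(T)})$. Extend $\alpha$ to each component $J$ by $\nu_{T_J}$. On every atom, the extension agrees with one of the matches $\nu_T$. It is therefore a match in the output.
\end{proof}

If $h=0$, then $P=X$ and every key is a projection of an answer. Any witness needs a separate tuple for each key, so buying all keys is an $m$-approximation.

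In this case, the proof above also shows that for every component $J$ of $Y$, some atom contains all head variables adjacent to $J$. This is the head-domination property. Conversely, such an atom dominates every atom that meets $J$, so at most one principal atom meets $J$. Thus head-domination is equivalent to $h=0$. From now on, let $h\ge1$.

\paragraph*{Linear Program.}
We have a variable $x_{R,\kappa}\ge1/N$ for each key. For each answer $t$, we have a probability distribution $p_t$ on the matches with answer $t$. We minimize $\sum x_{R,\kappa}$ subject to
\[
\Pr_{\nu\sim p_t}[\nu|_{\key(R)}=\kappa]\le x_{R,\kappa}\qquad\text{for all answers $t$ and all keys $(R,\kappa)$.}
\]
This linear program has polynomial size. A smallest witness gives a solution of value at most $\OPT+1\le2\,\OPT$. We fix an optimal solution.

\paragraph*{Rounding.}
For $F\in\+F$, let $Y_F=\{y\in Y:\at(y)\supseteq F\}$. An \emph{$F$-assignment} is the restriction of a match to $Y_F$. There are at most $N$ of them, since $Y_F$ lies inside an atom.

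Take a prime $q\in[N,2N]$. Give every $F$-assignment $\alpha$ a threshold $\theta_{F,\alpha}$ that is uniform in $\{1/q,2/q,\ldots,1\}$. We use a random affine map over $\F_q$ for each $F$, so the thresholds are pairwise independent for the same $F$ and independent across different sets $F$. There are $q^{2|\+F|}$ seeds. One \emph{round} buys the key $(R,\kappa)$ if
\begin{equation}\label{eq:buy}
\prod_{F\in\+F:\,R\in F}\theta_{F,\,\kappa|_{Y_F}}\le2^hx_{R,\kappa}.
\end{equation}

\begin{claim}\label{cl:round}
A round buys $O(\log^{h-1}N)\cdot\OPT$ keys in expectation, and it serves each answer with probability at least $2^{-|\+F|}$.
\end{claim}
\begin{proof}
The sets of $\+F$ containing $R$ form a chain, so the product in~\eqref{eq:buy} has $j\le h$ factors. Put $z=2^hx_{R,\kappa}\ge1/N$. If $j=0$ or $z\ge1$, the key is bought with probability at most $z$. Otherwise, the factors are independent, and each stochastically dominates a uniform variable on $[0,1]$. The key is then bought with probability at most
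\[
z\sum_{i=0}^{j-1}\frac{\ln^i(1/z)}{i!}\le z\,(1+\ln N)^{h-1}.
\]
Summing over the keys proves the first part.

Fix an answer $t$. For a partial assignment $\alpha$, let $p_t(\alpha)$ be the probability that $\nu\sim p_t$ extends $\alpha$. We process the sets of $\+F$ from larger to smaller, and we try to choose for each $F$ an $F$-assignment $\alpha_F$ with $p_t(\alpha_F)>0$. Let $\alpha'$ be the assignment chosen for the smallest proper superset of $F$ in $\+F$, or the empty assignment if there is none. We look for an $F$-assignment $\alpha$ that extends $\alpha'$ and satisfies
\[
\theta_{F,\alpha}\le2\,p_t(\alpha)/p_t(\alpha').
\]
The expected number $\mu$ of such extensions is at least $1$. Indeed, either one of the right sides is at least $1$, or $\mu\ge2-N/q$. By pairwise independence, such an extension exists with probability at least $\mu^2/(\mu+\mu^2)\ge1/2$. This holds conditionally on all earlier choices. So all steps succeed with probability at least $2^{-|\+F|}$.

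Suppose that they do. The step for $F$ newly assigns exactly the variables with $\at(y)=F$, so $t$ and the $\alpha_F$ form one assignment on $P$. Let $\kappa$ be its restriction to $\key(R)$ for a principal $R$. If no set of $\+F$ contains $R$, then $\kappa$ is a projection of $t$ and $x_{R,\kappa}\ge1$, so~\eqref{eq:buy} holds. Otherwise, let $F$ be the smallest set containing $R$. The shared variables of $R$ are exactly $Y_F$. Hence $(R,\kappa)$ is a key and $p_t(\alpha_F)\le x_{R,\kappa}$. The bounds on the thresholds telescope, so the product in~\eqref{eq:buy} is at most $2^hp_t(\alpha_F)$. Thus every key $(R,\kappa)$ is bought, and $t$ is served.
\end{proof}

\paragraph*{Approximation Ratio.}
The algorithm repeatedly tries all seeds and performs the round that minimizes the number of bought keys per newly served answer. When $j$ answers are unserved, Claim~\ref{cl:round} shows that this ratio is $O(\log^{h-1}N)\cdot\OPT/j$. As in the greedy algorithm for set cover, the total number of bought keys is $O(\log^{h-1}N)\cdot\OPT\cdot(1+\ln|Q(D)|)$. We have $|Q(D)|\le N^m$, and each key adds at most $m$ tuples. By Lemma~\ref{lem:glue}, the output is a witness. This proves the theorem.

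\begin{restated}{thm:alg}
For every self-join-free conjunctive query $Q$ of finite depth $h$, $\SWP(Q)$ has a deterministic polynomial-time $O(\log^h N)$-approximation algorithm.
\end{restated}

\begin{thebibliography}{ALM+98}
\small

\bibitem[ALM+98]{ALMSS98} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM}, 45(3), 1998.

\bibitem[BKT01]{BKT01} P.~Buneman, S.~Khanna, and W.-C. Tan. Why and where: A characterization of data provenance. In \emph{ICDT}, 2001.

\bibitem[BN26]{BN26} A.~Belgi and Z.~Nutov. Superpolylogarithmic hardness and approximation algorithms for directed Steiner tree and node-weighted group Steiner tree. arXiv:2612.31515, 2026.

\bibitem[CFL83]{CFL83} A.~K. Chandra, M.~L. Furst, and R.~J. Lipton. Multi-party protocols. In \emph{STOC}, 1983.

\bibitem[DFHS08]{DFHS08} E.~D. Demaine, U.~Feige, M.~Hajiaghayi, and M.~R. Salavatipour. Combination can be hard: Approximability of the unique coverage problem. \emph{SIAM J. Comput.}, 38(4), 2008.

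\bibitem[DS07]{DS07} N.~Dalvi and D.~Suciu. The dichotomy of conjunctive queries on probabilistic structures. In \emph{PODS}, 2007.

\bibitem[DS14]{DS14} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014.

\bibitem[EGHS25]{EGHS25} A.~Esmailpour, B.~Glavic, X.~Hu, and S.~Sintos. Smallest synthetic witnesses for conjunctive queries. In \emph{PODS}, 2025.

\bibitem[FS95]{FS95} K.~Friedl and M.~Sudan. Some improvements to total degree tests. In \emph{ISTCS}, 1995.

\bibitem[GKR00]{GKR00} N.~Garg, G.~Konjevod, and R.~Ravi. A polylogarithmic approximation algorithm for the group Steiner tree problem. \emph{J. Algorithms}, 37(1), 2000.

\bibitem[HK03]{HK03} E.~Halperin and R.~Krauthgamer. Polylogarithmic inapproximability. In \emph{STOC}, 2003.

\bibitem[HKSS23]{HKSS23} P.~Harsha, M.~Kumar, R.~Saptharishi, and M.~Sudan. An improved line-point low-degree test. arXiv:2311.12752, 2023.

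\bibitem[HS24]{HS24} X.~Hu and S.~Sintos. Finding smallest witnesses for conjunctive queries. In \emph{ICDT}, LIPIcs 290, article 24, 2024.

\bibitem[ILL89]{ILL89} R.~Impagliazzo, L.~A. Levin, and M.~Luby. Pseudo-random generation from one-way functions. In \emph{STOC}, 1989.

\bibitem[IPZ01]{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 63(4), 2001.

\bibitem[KKL04]{KKL04} G.~Kortsarz, R.~Krauthgamer, and J.~R. Lee. Hardness of approximation for vertex-connectivity network design problems. \emph{SIAM J. Comput.}, 33(3), 2004.

\bibitem[KT02]{KT02} J.~Kleinberg and \'E.~Tardos. Approximation algorithms for classification problems with pairwise relationships: Metric labeling and Markov random fields. \emph{J. ACM}, 49(5), 2002.

\bibitem[KVW12]{KVW12} B.~Kimelfeld, J.~Vondr\'ak, and R.~Williams. Maximizing conjunctive views in deletion propagation. \emph{ACM Trans. Database Syst.}, 37(4), 2012.

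\bibitem[LCLZ22]{LCLZ22} C.~Liao, Q.~Chen, B.~Laekhanukit, and Y.~Zhang. Almost tight approximation hardness for single-source directed $k$-edge-connectivity. In \emph{ICALP}, 2022.

\bibitem[Lov75]{Lov75} L.~Lov\'asz. On the ratio of optimal integral and fractional covers. \emph{Discrete Math.}, 13(4), 1975.

\bibitem[MG25]{MG25} N.~Makhija and W.~Gatterbauer. Is integer linear programming all you need for deletion propagation? \emph{Proc. VLDB Endow.}, 18(8), 2025.

\bibitem[MRY19]{MRY19} Z.~Miao, S.~Roy, and J.~Yang. Explaining wrong queries using small examples. In \emph{SIGMOD}, 2019.

\bibitem[Rao11]{Rao11} A.~Rao. Parallel repetition in projection games and a concentration bound. \emph{SIAM J. Comput.}, 40(6), 2011.

\bibitem[RS97]{RS97} R.~Raz and S.~Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. In \emph{STOC}, 1997.

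\end{thebibliography}

\appendix
\section{Label Cover on Expanding Graphs}
\label{sec:lc}

We prove Lemma~\ref{lem:lc} by a standard subspace-versus-point construction. It relies on three known results.
\begin{itemize}
\item \textbf{PCP theorem}~\cite{ALMSS98}. There are a constant $\gamma_0>0$ and a polynomial-time reduction from 3-SAT to 3-CNF formulas with three distinct variables per clause. Satisfiable formulas stay satisfiable. For an unsatisfiable input, every assignment violates at least a $\gamma_0$ fraction of the output clauses.
\item \textbf{Low-degree test} (\cite{FS95}, as stated in~\cite{HKSS23}). Let $q$ exceed a sufficiently large constant times $d$. Suppose that a function $\F_q^j\to\F_q$, restricted to a random line, has expected relative distance at most $\delta<0.01$ from the polynomials of degree at most $d$. Then it is within distance $4\delta$ of a polynomial of total degree at most $d$.
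\item \textbf{Parallel repetition}~\cite{Rao11}. If a projection game has value at most $1-\gamma$, then its $r$-fold repetition has value at most $(1-\gamma/2)^{\Omega(\gamma r)}$.
\end{itemize}

\paragraph*{Reduction.}
Apply the PCP theorem to the formula. Let $q\in[n,2n)$ be a power of two, and let $\F=\F_q$. For some $d=O(\log n)$, identify the variables with distinct points of $\{1\}\times\{0,1\}^d\subseteq\F^{d+1}$. Any three of these points are linearly independent, since no three points of $\{0,1\}^d$ are collinear.

Let $\+V=\F^{d+1}\times\F$ and $\Sigma=\F$. A vertex $u\in\+U$ consists of a clause, with variables $p_1,p_2,p_3$, and two vectors $y,z\in\F^{d+1}$. It defines an injective affine map
\[
\rho_u(t)=(y+t_1p_1+t_2p_2+t_3p_3+t_4z,\ t_4),\qquad t\in\F^4 .
\]
We join $u$ to all points $\rho_u(t)$. For a fixed clause and a fixed $t$, the first part of $\rho_u(t)$ is uniform over the choice of $y$ and $z$. So the graph is simple and biregular.

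A label of $u$ is a polynomial $g(t_1,\ldots,t_4)$ of total degree at most $d$ whose coefficients of $t_1^d,t_2^d,t_3^d$ lie in $\{0,1\}$ and satisfy the clause. The edge to $\rho_u(t)$ projects $g$ to $g(t)$. There are at most $q^{(d+1)^4}$ labels, so the instance has size $2^{O(\log^5n)}$.

\paragraph*{Expansion.}
Let $\varphi:\+V\to\mathbb{R}$ have mean zero. Choose $u$, $t$ and $t'$ uniformly, and put $v=\rho_u(t)$ and $v'=\rho_u(t')$. Given $t_4\ne t_4'$, the pair $(v,v')$ is uniform among the pairs with different last coordinates. This event contributes
\[
(\E\varphi)^2-\frac1q\,\E_{t_4}\Big[\big(\E_{x}\,\varphi(x,t_4)\big)^2\Big]\le0
\]
to $\E[\varphi(v)\varphi(v')]$. Given $t_4=t_4'$, each of $v$ and $v'$ is uniform, so by Cauchy--Schwarz this event contributes at most $\E[\varphi^2]/q$. Hence the square of the second singular value is at most $1/q\le1/n$.

\paragraph*{Completeness.}
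Let $P$ be a polynomial on $\+V$ of degree at most $d$, and let $P^{\mathrm{top}}$ be its homogeneous part of degree $d$. For $i\le3$, the coefficient of $t_i^d$ in $P\circ\rho_u$ is $P^{\mathrm{top}}(p_i,0)$.

Given a satisfying assignment, extend it arbitrarily to $\{0,1\}^d$ and take its multilinear extension. Homogenize this polynomial to degree $d$ with the leading coordinate of $\F^{d+1}$, and regard the result as a polynomial $P$ on $\+V$. Then the labels $P\circ\rho_u$ and $P(v)$ are valid and satisfy every edge.

\paragraph*{Soundness.}
Let the formula be unsatisfiable, and suppose that labels $(g_u)_{u\in\+U}$ and $A:\+V\to\F$ violate a $\gamma$ fraction of the edges. We show that $\gamma$ is at least a positive constant. We may assume that $\gamma+1/q<0.01$.

Choose a uniform $u$ and a uniform line of $\F^4$ on which $t_4$ is not constant. Its image under $\rho_u$ is uniform among the lines of $\+V$ on which the last coordinate is not constant. These are all but at most a $1/q$ fraction of the lines. On the chosen line, $g_u$ has degree at most $d$, and its expected distance from $A\circ\rho_u$ is $\gamma$. By the low-degree test, $A$ is within distance $4(\gamma+1/q)$ of a polynomial $P$ of degree at most $d$.

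It follows that $\Pr_{u,t}[g_u(t)\ne P(\rho_u(t))]\le5\gamma+4/q$. Distinct polynomials of degree at most $d\le q/2$ differ on at least half of the points. So $g_u=P\circ\rho_u$ for all but a $10\gamma+8/q$ fraction of the vertices $u$. Set a variable $p$ to true exactly when $P^{\mathrm{top}}(p,0)=1$. This assignment satisfies the clause of every $u$ with $g_u=P\circ\rho_u$. Hence $10\gamma+8/q\ge\gamma_0$, and $\gamma\ge\gamma_0/20$ for large $n$.

\paragraph*{Hardness Gap.}
Take the $r$-fold parallel repetition. Its graph is a tensor power, so it is simple, biregular and $(1/n)$-expanding, and $|\+V|^r$ is a power of two. Its size is $2^{O(r\log^5n)}$. Its value is $1$ if the formula is satisfiable, and at most $2^{-\Omega(r)}$ otherwise. This proves Lemma~\ref{lem:lc}. \qed

\end{document}
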